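# Exact adaptive minimax prediction in the functional linear model with functional output

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the model $Y=SX+\varepsilon$ with Hilbert-valued input and output, Chagny, Meynaoui and Roche found the minimax prediction rate over two-index ellipsoids. They also proved an oracle inequality in the empirical norm, for known noise level. We prove an oracle inequality for the prediction risk itself, with leading constant arbitrarily close to one and unknown noise. It needs four moments of the design and two of the noise. We then determine the exact asymptotic minimax risk, constant included, and show that a single data-driven procedure attains it. The constant depends on the output smoothness, and optimally tuned principal component regression can miss it by an arbitrarily large factor.

## 1. Setting and previous results

Let $\mathbb H,\mathbb K$ be real separable Hilbert spaces, and write $(y\otimes x)h=\langle x,h\rangle y$. We observe $n$ independent copies of $(X,Y)$, where
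$$Y=SX+\varepsilon,$$
$S:\mathbb H\to\mathbb K$ is bounded and $\mathbb E\|X\|^2<\infty$. The operator $\Gamma=\mathbb E\,X\otimes X$ is assumed to have infinite rank. After restricting $\mathbb H$ to the closure of its range, $\Gamma$ has an orthonormal eigenbasis $(\varphi_j)$ with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$. Put
$$\|T\|_\Gamma=\|T\Gamma^{1/2}\|_{\rm HS},\qquad \theta_j=\sqrt{\lambda_j}\,S\varphi_j,\qquad s^2=\|S\|_\Gamma^2=\sum_j\|\theta_j\|^2 .$$
The risk of a predictor $\hat f$ is $\operatorname{MSPE}(\hat f)=\mathbb E\|\hat f(X_{n+1})-SX_{n+1}\|^2$. For an operator $\hat S$ it equals $\mathbb E\|\hat S-S\|_\Gamma^2$.

All our upper bounds assume:

- **(D)** $\mathbb E\langle X,h\rangle^4\le\kappa(\mathbb E\langle X,h\rangle^2)^2$ for all $h$, with some $\kappa\ge3$.
- **(N)** $\mathbb E[\varepsilon\mid X]=0$ and $\mathbb E[\varepsilon\otimes\varepsilon\mid X]\preceq\Sigma$, with $\sigma^2=\operatorname{tr}\Sigma<\infty$.

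Let $(e_r)$ be an orthonormal basis of $\mathbb K$, let $\Psi e_r=\psi_re_r$ with $\psi_r\ge1$, and let $0<\eta_1\le\eta_2\le\dots\to\infty$. The smoothness class is
$$\mathcal W=\Big\{S:\ \sum_j\eta_j\|\Psi^{1/2}\theta_j\|^2\le R^2\Big\}.$$
The ellipsoids of [1] have $\mathbb K=\mathbb H$ and $e_r=\varphi_r$, with $\eta_j\asymp j^\alpha$ or $e^{j^\alpha}$, and $\psi_r\asymp r^\beta$ or $e^{r^\beta}$.

### Previous results

Crambes and Mas [2] expanded the risk of principal component regression (PCR) in this model and proved rate optimality. Imaizumi and Kato [3] treated estimation of the kernel of $S$.

Chagny, Meynaoui and Roche [1] obtained the minimax risk over $\mathcal W$ up to constants. Their upper bound assumes independent sub-Gaussian scores, convex eigenvalues with $\lambda_j\psi_j\ge1$, and $\beta>6$ when $\psi$ is polynomial. It also assumes

- **(A4)** $j\lambda_j\max(\log^{1+\gamma}j,1)$ is decreasing for some $\gamma>0$.

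Their adaptive result [1, Theorem 3] concerns the empirical norm. It requires $\sigma^2$ to be known and more than six noise moments, and its variance term carries a factor larger than 16. Condition (D) holds whenever the scores are centred and mutually independent with bounded fourth moments.

Rates, without exact constants, are known for related operator learning problems [4, 5, 6]. For scalar output, rate adaptation is proved in [7, 8]. The best PCR bounds without eigenvalue gaps that I know are those of Hucker and Wahl [9] and Kim et al. [10]. They concern sub-Gaussian designs and a prescribed cut-off, and hold up to unspecified constants.

Exact constants go back to Pinsker [11], and exact adaptation to Efromovich and Pinsker [12]. Meister [13] found the constant for $L^2$-estimation in the functional linear model with scalar output. Matsuda [14] proved exact adaptation in a Gaussian sequence model with finite-dimensional output and known white noise.

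### What is new

1. An oracle inequality for the prediction risk, with leading constant $1+O(\delta)$, against operator-valued filters in the population eigenbasis (Theorem 1 and Corollary 2).
2. The exact asymptotic minimax risk over $\mathcal W$, also when $\Sigma$ and $\Psi$ do not commute (Theorems 3 and 4).
3. One procedure that attains this risk without knowing $\Gamma,\Sigma,\Psi,\eta,R$ or $\kappa$ (Theorem 4). All $\alpha,\beta>0$ are covered.

To my knowledge, neither the constant nor its adaptive attainment was known in this model, even for Gaussian data.

We borrow geometric blocks from the literature following [12], matrix-valued block weights from [14], and hold-out linear aggregation from [15]. We also use one-sided covariance bounds as in [16], a change of norm as in [9], and the Sylvester equation as in [17]. The versions we need are proved below.

## 2. Results

Below, $c$ and $C$ denote absolute positive constants. The powers of $\delta$ and of logarithms are not optimised.

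### The procedure

Fix $\delta\in(0,1/10]$. Let $g_0=0$ and $g_b=\lfloor(1+\delta)g_{b-1}\rfloor+1$, and let $B$ be the first index with $g_B\ge n$. Split the sample into parts $I_0,\dots,I_B$, of sizes $n_b=\lfloor\delta n/(2b^2)\rfloor$ for $b\ge1$. The remaining part $I_0$ has size $n_0\ge(1-\delta)n$.

On $I_0$, compute $\hat\Gamma=n_0^{-1}\sum X_i\otimes X_i$, its ordered eigenpairs $(\hat\lambda_j,\hat\varphi_j)$, and $\hat C=n_0^{-1}\sum Y_i\otimes X_i$. Put $\|T\|_0=\|T\hat\Gamma^{1/2}\|_{\rm HS}$ and
$$D_b=\sum_{g_{b-1}<j\le g_b,\ \hat\lambda_j>0}\hat\lambda_j^{-1}(\hat C\hat\varphi_j)\otimes\hat\varphi_j .$$

Set $T_{B+1}=0$. For $b=B,\dots,1$, let $T_b$ be the operator of the form
$$T=aT_{b+1}+\sum_{l\le b}(w_lI+A_l)D_l\qquad(a,w_l\in\mathbb R,\ A_l\text{ Hilbert–Schmidt on }\mathbb K)$$
that minimises
$$\frac1{n_b}\sum_{i\in I_b}\|Y_i-TX_i\|^2+\delta\sum_{l\le b}\|D_l\|_0^2\|A_l\|_{\rm HS}^2. \tag{1}$$
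This is a finite-dimensional least squares problem, since each $A_l$ can be compressed to the span of the responses used so far. Ties are broken by minimal norm of the coefficients.

Put $\hat S=T_1$, and let $\hat f(x)$ be the projection of $\hat Sx$ on the ball of radius $n^2$. The projection serves only to control the risk on an exponentially unlikely event. Proposition 6 gives a version that is a linear operator.

### The oracle inequality

The spectrum enters only through
$$N_k=\sum_j\min(1,\lambda_j/\lambda_k),\qquad k^+=\#\{j:\lambda_j>(1-\delta)\lambda_k\}.$$

A *filter of length $m$* consists of operators $W_j=w_jI+A_j$ on $\mathbb K$, bounded operators $0\preceq Q_1\preceq Q_2\preceq\cdots$, and numbers $v_1\ge v_2\ge\cdots$, such that
$$(I-W_j)^*(I-W_j)+\delta\|A_j\|_{\rm HS}^2I\preceq Q_j,\qquad \operatorname{tr}(W_j\Sigma W_j^*)+\delta\sigma^2\|A_j\|_{\rm HS}^2\le v_j. \tag{2}$$
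For $j>m$ we require $w_j=0$, $A_j=0$, $v_j=0$ and $Q_j=Q_{m+1}$. For example, scalar weights $1\ge w_1\ge\dots\ge w_m\ge0$ give a filter with $Q_j=(1-w_j)^2I$ and $v_j=\sigma^2w_j^2$.

**Theorem 1.** Let $n\ge3$ satisfy $n\ge C\kappa^2\delta^{-11}\log^7n$, and let $M$ satisfy $N_M\le\delta^3n/(300\kappa)$. There is an event $\Omega$ with
$$\mathbb P(\Omega^c)\le\exp\big(-c\delta^{11}n/(\kappa^2\log^6n)\big)\le n^{-10}$$
such that, for every filter of length $m\le M$,
$$\begin{aligned}\mathbb E\big[\|\hat S-S\|_\Gamma^2\mathbf 1_\Omega\big]\le{}&(1+C\delta)\Big\{\sum_j\langle Q_j\theta_j,\theta_j\rangle+\frac1n\sum_{k\le m}(v_k-v_{k+1})k^+\Big\}\\&+C\Big\{\frac{\kappa}{\delta^3n}\sum_{j\le m}N_j\langle Q_{m+1}\theta_j,\theta_j\rangle+\frac{\sigma^2\log^5(eN_m)}{\delta^8n}+(s^2+v_1)\frac{N_m^2}{M^2}\Big\}.\end{aligned} \tag{3}$$
Moreover, $\operatorname{MSPE}(\hat f)$ is at most the right side of (3) plus $C(1+s^4)n^{-3}$.

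The procedure does not depend on $M$. The following special case is the counterpart of [1, Theorem 3].

**Corollary 2.** Assume (A4), $\sigma>0$, and that $S$ is Hilbert–Schmidt. Fix $\delta$. There is $C'$, depending on the model and on $\delta$, such that for all large $n$
$$\operatorname{MSPE}(\hat f)\le(1+C\delta)\min_{m\ge1}\Big\{\sum_{j>m}\|\theta_j\|^2+\frac{\sigma^2m}n\Big\}+\frac{C'}n .$$

### The exact minimax risk

Let $\Pi_d$ be the projection on the span of $e_1,\dots,e_d$. Let $\mathcal V$ be the space of operators $V$ on $\mathbb K$ with $V=V\Pi_d$ for some $d$. For $u>0$ define
$$F(u)=\inf\big\{\|(I-V)\Sigma^{1/2}\|_{\rm HS}^2:\ V\in\mathcal V,\ \|V\Psi^{-1/2}\|_{\rm op}^2\le u\big\},$$
$$\mathcal R_n=\inf_{t>0}\Big\{tR^2+\frac1n\sum_jF(t\eta_j)\Big\}.$$
The function $F$ is nonincreasing and at most $\sigma^2$. Taking $V=\Pi_d$ with $d\to\infty$ shows that it vanishes on $[1,\infty)$.

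**Theorem 3.** Fix any law of $X$, and let $\varepsilon\sim N(0,\Sigma)$ be independent of $X$. For all $n\ge1$ and $\gamma\in(0,1)$, every predictor $\tilde f$, even one that knows both laws, satisfies
$$\sup_{S\in\mathcal W}\operatorname{MSPE}(\tilde f)\ge(1-2\gamma)\mathcal R_n-\frac{6\sigma^2}{\gamma^4n}.$$

For the matching upper bound we assume:

- **(E)** For every $\gamma>0$, we have $N_j=O(j^{1+\gamma})$, and there is $K$ such that, for all small $\delta$ and all $k$,
$$k^+\le(1+\gamma)\,\#\{j:\eta_j\le(1+\gamma)\eta_k\}+K.$$

Condition (A4) implies (E) for every $\eta$. Indeed it gives $\lambda_j/\lambda_k\le k/j$ for $j\ge k$, and summing the bound it gives on $\lambda_j/\lambda_k$ controls the tail. Thus
$$k^+\le k/(1-\delta),\qquad N_k=O(k\log(ek)). \tag{4}$$
Condition (E) also holds, with no gap assumption, for source conditions $\eta_j=\lambda_j^{-a}$ when $\lambda_j\asymp j^{-b}$ and $b>1$.

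Fix $\kappa,(\lambda_j),\Sigma,\Psi,\eta,R$. Let $\mathcal P$ be the class of all models with these eigenvalues that satisfy (D), (N) and $S\in\mathcal W$. Put $\mathcal D=\{h:\Sigma^{1/2}h\in\operatorname{dom}\Psi^{1/2}\}$.

**Theorem 4.** Take $\delta=\min(1/10,1/\log\log n)$. Assume (E) and one of the following:

- (a) $\eta_j\asymp j^\alpha$ and $\mathcal D\not\subset\ker\Sigma$;
- (b) $\eta_j\asymp e^{j^\alpha}$, $\sigma>0$, and $\mathcal D$ is dense.

Then
$$\sup_{\mathcal P}\operatorname{MSPE}(\hat f)\ \sim\ \inf_{\tilde f}\sup_{\mathcal P}\operatorname{MSPE}(\tilde f)\ \sim\ \mathcal R_n .$$
In case (a), $\mathcal R_n\asymp n^{-\alpha/(\alpha+1)}$. In case (b), $\mathcal R_n\sim\sigma^2(\log n)^{1/\alpha}/n$.

The conditions on $\mathcal D$ are nondegeneracy conditions on the noise. Both hold if $\sigma>0$ and either $\Psi$ is bounded or $\Sigma$ is diagonal in $(e_r)$.

**Corollary 5.** Let $\eta_j=j^\alpha$, $\Sigma e_r=\sigma_r^2e_r$, and $\sigma_*^2=\sum_r\sigma_r^2\psi_r^{-1/\alpha}>0$. Then
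$$\mathcal R_n\sim\big((\alpha+1)R^2\big)^{\frac1{\alpha+1}}\Big(\frac{\alpha\,\sigma_*^2}{(\alpha+2)\,n}\Big)^{\frac\alpha{\alpha+1}} .$$
Suppose also that $\psi_1=1$. Consider any estimator $C_n\,g(\Gamma_n)$, where $C_n,\Gamma_n$ are the full-sample versions of $\hat C,\hat\Gamma$ and the function $g$ does not depend on the responses. In the setting of Theorem 3, its maximal risk over $\mathcal W$ is at least
$$(1-o(1))\,(\sigma^2/\sigma_*^2)^{\alpha/(\alpha+1)}\,\mathcal R_n .$$

This covers ridge regression and the estimators $\hat S_{m_1,\infty}$ of [1] with the best deterministic $m_1$. The ratio $\sigma^2/\sigma_*^2$ can be arbitrarily large.

**Proposition 6.** Let $\tau=\exp(-n/\log^8n)$. Keep only the terms with $\hat\lambda_j>\tau$ in $D_b$, add $\tau^2\|T\|_{\rm HS}^2$ to (1), and call the resulting operator $\tilde S=T_1$. Then:

- Corollary 2 holds for $\tilde S$.
- Theorem 4 holds for $\tilde S$ if $\log(1/\lambda_j)=O(j)$.
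- Without that condition, the upper bound of Theorem 4 holds for $\tilde S$ over the models in $\mathcal P$ with $\|S\|_{\rm HS}\le e^{\sqrt n}$.

## 3. Empirical principal components

In Sections 3 and 5 the hypotheses of Theorem 1 are in force. Put $\mu=\lambda_M$ and $\Delta=\Gamma-\hat\Gamma$, and note that $\kappa N_M/n_0\le\delta^3/256$. Let $P_{\le k},P_{>k}$ and $\hat P_{\le k},\hat P_{>k}$ be the population and empirical eigenprojections.

From the definition, $N_k$ is nondecreasing, while $\lambda_kN_k$ is nonincreasing and at most $\operatorname{tr}\Gamma$. Also
$$N_k\ge\max\big(k,\ (1-\delta)k^+,\ \operatorname{tr}\Gamma(\Gamma+\lambda_k)^{-1}\big),\qquad \lambda_M/\lambda_k\le N_k/M\quad(k\le M). \tag{5}$$

By (D) and Minkowski's inequality, $\mathbb E\|TX\|^4\le\kappa\|T\|_\Gamma^4$ for every bounded $T$. By Cauchy–Schwarz,
$$\mathbb E\|TX\|^2\|T'X\|^2\le\kappa\|T\|_\Gamma^2\|T'\|_\Gamma^2 .$$
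Computing the variance of an average therefore gives
$$\mathbb E\|T\Delta T'^*\|_{\rm HS}^2\le\kappa\|T\|_\Gamma^2\|T'\|_\Gamma^2/n_0. \tag{6}$$

**Lemma 7.** The event $\Omega_0=\{\Delta\preceq\delta(\Gamma+\mu)\}$ has probability at least $1-\exp(-\delta^4n_0/(2\kappa^2))$. On $\Omega_0$,
$$\hat\lambda_M\ge\mu/2,\qquad \Gamma+\nu\preceq(1-\delta)^{-1}(\hat\Gamma+\nu)\quad\text{for all }\nu\ge\mu. \tag{7}$$

*Proof.* Let $Z=(\Gamma+\mu)^{-1/2}X$, $L=\kappa/\delta$ and $\phi(x)=\min(x^2,L)$. Since $0\le x^2-\phi(x)\le x^4/(4L)$, every unit vector $u$ satisfies
$$\mathbb E\langle Z,u\rangle^2-\frac1{n_0}\sum_i\langle Z_i,u\rangle^2\le\frac\delta4+H,$$
where
$$H=\sup_{\|u\|=1}\Big\{\mathbb E\phi(\langle Z,u\rangle)-\frac1{n_0}\sum_i\phi(\langle Z_i,u\rangle)\Big\}.$$
The function $\phi$ is $2\sqrt L$-Lipschitz, and $\mathbb E\|Z\|^2\le N_M$. Symmetrisation and contraction give $\mathbb EH\le4\sqrt{LN_M/n_0}\le\delta/4$. McDiarmid's inequality gives $\mathbb P(H>3\delta/4)\le\exp(-n_0\delta^2/(2L^2))$, which is the stated probability.

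On $\Omega_0$ we have $\hat\Gamma\succeq(1-\delta)\Gamma-\delta\mu$. Both parts of (7) follow, the first by the min–max principle. ∎

**Lemma 8 (change of norm).** Let $\beta_M=\sum_j\min(1,\mu/\lambda_j)^2\|\theta_j\|^2$. There is a function $\varrho\ge0$ of the design with $\mathbb E\varrho\le C\delta\beta_M$ such that, on $\Omega_0$, every $T$ with $T=T\hat P_{\le M}$ satisfies
$$\|T\|_\Gamma^2\le2\|T\|_0^2,\qquad \|T-S\|_\Gamma^2\le(1+C\delta)\|T-S\|_0^2+\varrho .$$

*Proof.* The first bound follows from
$$(1-\delta)\|T\|_\Gamma^2\le\|T\|_0^2+\delta\mu\|T\|_{\rm HS}^2\le(1+2\delta)\|T\|_0^2 .$$

For the second, put $S_1=SP_{\le M}$, $S_2=SP_{>M}$ and $V=T-S_1$. Let
$$|V|=\|V(\Gamma+\mu)^{1/2}\|_{\rm HS},\qquad \xi=\|S_2\Delta(\Gamma+\mu)^{-1/2}\|_{\rm HS},\qquad \xi'=|\operatorname{tr}S_2\Delta S_2^*|.$$
Expanding $T-S=V-S_2$ gives
$$\|T-S\|_\Gamma^2-\|T-S\|_0^2\le\delta|V|^2+2|V|\xi+\xi'\le2\delta|V|^2+\xi^2/\delta+\xi'.$$

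Let $\hat P$ be the spectral projection of $\hat\Gamma$ on $[0,\mu/2)$. Then $\mu\|V(I-\hat P)\|_{\rm HS}^2\le2\|V\|_0^2$. By (7), $T\hat P=0$ and $\|(\Gamma+\mu)^{1/2}\hat P\|_{\rm op}^2\le2\mu$. Therefore
$$\mu\|V\hat P\|_{\rm HS}^2=\mu\|S_1\hat P\|_{\rm HS}^2\le2\mu^2\|S_1(\Gamma+\mu)^{-1/2}\|_{\rm HS}^2\le2\beta_M .$$
Using (7) again,
$$|V|^2\le(1-\delta)^{-1}\big(3\|V\|_0^2+2\beta_M\big)\le C\big(\|T-S\|_0^2+\|S_2\|_0^2+\beta_M\big).$$

Take $\varrho=C\delta(\|S_2\|_0^2+\beta_M)+\xi^2/\delta+\xi'$. We have $\mathbb E\|S_2\|_0^2=\|S_2\|_\Gamma^2\le\beta_M$. By (6), $\mathbb E\xi^2\le\delta^2\beta_M$. Finally $\mathbb E\xi'\le\sqrt{\kappa/n_0}\,\beta_M\le\delta\beta_M$. ∎

**Lemma 9 (thresholds).** For $k\le M$ let $r_k=\#\{j:\hat\lambda_j>(1-\delta/2)\lambda_k\}$. Then
$$\mathbb E(r_k-k^+)_+\le N_k^2/N_M. \tag{8}$$
For every deterministic bounded $T$,
$$\mathbb E\big[\|T\hat P_{>r_k}\|_0^2\mathbf 1_{\Omega_0}\big]\le(1+\delta)\sum_{j>k}\lambda_j\|T\varphi_j\|^2+\frac{14\kappa}{\delta^3n_0}\sum_{j\le k}N_j\lambda_j\|T\varphi_j\|^2. \tag{9}$$

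*Proof.* Let $P=P_{>k^+}$. The ranges of $P$ and $\hat P_{\le r_k}$ intersect in a space of dimension at least $r_k-k^+$. On that space, $-\langle\Delta u,u\rangle\ge(\delta\lambda_k/2)\|u\|^2$. Hence
$$(r_k-k^+)_+(\delta\lambda_k/2)^2\le\|P\Delta P\|_{\rm HS}^2 .$$
By (6), the right side has mean at most $\kappa\lambda_k^2N_k^2/n_0$. Since $4\kappa/(\delta^2n_0)\le1/N_M$, this proves (8).

Now put $\hat P=\hat P_{>r_k}$, $a=(1-\delta/2)\lambda_k$ and $G=\Gamma^{-1}P_{\le k}$. We have $P_{\le k}\hat P=G\Delta\hat P+G(P_{\le k}\hat P)\hat\Gamma$. Since $\|G\|_{\rm op}\|\hat P\hat\Gamma\|_{\rm op}\le a/\lambda_k<1$, iteration gives
$$P_{\le k}\hat P=\sum_{i\ge0}G^{i+1}\Delta\hat P\,\hat\Gamma^i .$$
On $\Omega_0$, (7) gives $\|(\Gamma+\lambda_k)^{1/2}\hat P\|_{\rm op}^2\le3\lambda_k$. Thus
$$\|TP_{\le k}\hat P\|_0\le\sqrt3\,\lambda_k\sum_{i\ge0}a^i\,\|TG^{i+1}\Delta(\Gamma+\lambda_k)^{-1/2}\|_{\rm HS}.$$
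Apply Minkowski's inequality, (6), and $\|TG^{i+1}\|_\Gamma\le\lambda_k^{-i}\|TG\|_\Gamma$. This yields
$$\mathbb E\big[\|TP_{\le k}\hat P\|_0^2\mathbf 1_{\Omega_0}\big]\le\frac{12\kappa}{\delta^2n_0}N_k\lambda_k^2\|TG\|_\Gamma^2\le\frac{12\kappa}{\delta^2n_0}\sum_{j\le k}N_j\lambda_j\|T\varphi_j\|^2,$$
because $N_k\lambda_k^2\le N_j\lambda_j^2$ for $j\le k$.

Since $\hat P$ commutes with $\hat\Gamma$, we also have $\mathbb E\|TP_{>k}\hat P\|_0^2\le\mathbb E\|TP_{>k}\|_0^2=\|TP_{>k}\|_\Gamma^2$. Now (9) follows from $(x+y)^2\le(1+\delta)x^2+(1+1/\delta)y^2$. ∎

## 4. One aggregation step

Let $U_1,\dots,U_p:\mathbb H\to\mathbb K$ and $Z:\mathbb H\to\mathbb K'$ be fixed finite-rank operators, where $\mathbb K'$ is a Hilbert space. Let $\tau\ge0$. For $v=(a,A)\in\mathbb R^p\oplus{\rm HS}(\mathbb K',\mathbb K)$, put
$$U(v)=\sum_ka_kU_k+AZ,\qquad \pi(v)=\|A\|_{\rm HS}^2+\tau^2\|U(v)\|_{\rm HS}^2,\qquad J(v)=\|U(v)-S\|_\Gamma^2+\pi(v).$$
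Let $\hat v$ minimise $\ell^{-1}\sum_{i\le\ell}\|Y_i-U(v)X_i\|^2+\pi(v)$ on a sample of size $\ell$.

**Lemma 10.** Let $d\ge p+\|Z\|_\Gamma^2+2$. There is an event $\mathcal G$, determined by $X_1,\dots,X_\ell$, with $\mathbb P(\mathcal G^c)\le2\exp(-\ell/(2048\kappa^2d^4))$ and
$$\mathbb E[J(\hat v)\mathbf 1_{\mathcal G}]\le\Big(1+\frac{4\kappa d^2}\ell\Big)\min J+\frac{4d^2\sigma^2}\ell .$$

*Proof.* Only the span of the $U_k$ matters, so take them orthonormal for $\|\cdot\|_\Gamma$. Define
$$\|v\|^2=|a|^2+\|A\|_{\rm HS}^2,\qquad |v|^2=\|U(v)\|_\Gamma^2+\pi(v).$$
Since $|a|\le\|U(v)\|_\Gamma+\|Z\|_\Gamma\|A\|_{\rm HS}$, we have $\|v\|^2\le d|v|^2$. So $J$ has a minimiser $v^*$, and $J(v)=J(v^*)+|v-v^*|^2$.

Put $\omega(x)^2=\sum_k\|U_kx\|^2+\|Zx\|^2$. Then $\mathbb E\omega(X)^2\le d$ and $\mathbb E\omega(X)^4\le\kappa d^2$.

*Lower bound on the empirical form.* In a Hilbert direct sum, $\|U(v)x\|^2=\langle\Phi(v),\Xi(x)\rangle$, where
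$$\Phi(v)=\big((a_ka_l)_{k,l},\ (\sqrt2\,a_kA)_k,\ A^*A\big),$$
$$\Xi(x)=\big((\langle U_kx,U_lx\rangle)_{k,l},\ (\sqrt2\,U_kx\otimes Zx)_k,\ Zx\otimes Zx\big).$$
These satisfy $\|\Phi(v)\|\le\|v\|^2$ and $\|\Xi(x)\|\le\omega(x)^2$.

Let $\bar\Xi=\Xi\,\mathbf 1\{\omega^2\le4\kappa d\}$. Since $\mathbb P(\omega(X)^2>4\kappa d)\le1/(16\kappa)$, Cauchy–Schwarz gives
$$\langle\Phi(v),\mathbb E\bar\Xi(X)\rangle\ge\tfrac34\|U(v)\|_\Gamma^2 .$$
Let $\mathcal G$ be the event $\|\ell^{-1}\sum_i\bar\Xi(X_i)-\mathbb E\bar\Xi(X)\|\le1/(4d)$. This norm has mean at most $4\kappa d/\sqrt\ell$ and bounded differences $8\kappa d/\ell$. If $\ell\ge1024\kappa^2d^4$, the mean is at most $1/(8d)$ and McDiarmid's inequality gives the bound on $\mathbb P(\mathcal G^c)$. Otherwise that bound exceeds one. On $\mathcal G$, for all $v$,
$$\frac1\ell\sum_i\|U(v)X_i\|^2+\pi(v)\ge\frac34|v|^2-\frac{\|v\|^2}{4d}\ge\frac12|v|^2. \tag{10}$$

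*The gradient.* Let $\pi(\cdot,\cdot)$ be the bilinear form of $\pi$, and put
$$\Lambda(h)=\frac1\ell\sum_i\langle Y_i-U(v^*)X_i,U(h)X_i\rangle-\pi(v^*,h).$$
Optimality of $v^*$ gives $\mathbb E\Lambda=0$. Since $\|U(h)x\|\le\|h\|\omega(x)$, the norm of $\Lambda$ dual to $\|\cdot\|$ satisfies
$$\mathbb E\|\Lambda\|^2\le\frac1\ell\,\mathbb E\big[\|Y-U(v^*)X\|^2\omega(X)^2\big]\le\frac d\ell\big(\sigma^2+\kappa J(v^*)\big).$$
For $h=\hat v-v^*$, optimality of $\hat v$ says that the left side of (10) at $h$ equals $\Lambda(h)$. Hence $|h|^2\le4d\|\Lambda\|^2$ on $\mathcal G$, and the lemma follows. ∎

## 5. Proof of Theorem 1

Rounding an integer $r\ge0$ up to the grid $(g_b)$ gives $\bar r\le(1+\delta)r$. Since $g_b\ge(1+\delta)^{b-1}$ for $b\ge1$,
$$b\le1+2\delta^{-1}\log g_b,\qquad B\le C\delta^{-1}\log n. \tag{11}$$
In particular, the hypothesis on $n$ gives $n_b\ge\delta n/(4b^2)$.

**Step 1: the chain.** Work on $\Omega_0$, and fix $b\ge1$ with $g_b\le M$. Condition on $I_0,I_{b+1},\dots,I_B$. Then (1) is the problem of Section 4 with $\tau=0$, with operators $U_k$ equal to $T_{b+1},D_1,\dots,D_b$, and with
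$$Z=\big(D_l/(\sqrt\delta\,\|D_l\|_0)\big)_{l\le b},$$
zero blocks being omitted. Lemma 8 gives $\|Z\|_\Gamma^2\le2b/\delta$. So we may take $d=3b/\delta$, whatever the size of $T_{b+1}$.

Let $\Omega_b$ be the event of Lemma 10, and let $\Omega$ be the intersection of $\Omega_0$ with these events. The bound on $\mathbb P(\Omega^c)$ follows from Lemmas 7 and 10, (11) and a union bound.

We have $4d^2/n_b\le144b^4/(\delta^3n)$. By the hypothesis on $n$, the sum of these numbers over $b\le B$ is at most $\delta/\kappa$.

Let $b^*\ge1$ with $g_{b^*}\le M$, and $T^\circ=\sum_{l\le b^*}(w_l^\circ I+A_l^\circ)D_l$, be any functions of the sample $I_0$. Put
$$J^\circ=\|T^\circ-S\|_\Gamma^2+\delta\sum_l\|D_l\|_0^2\|A_l^\circ\|_{\rm HS}^2 .$$
Apply Lemma 10 at step $b^*$ with competitor $T^\circ$, and at each step $b<b^*$ with competitor $T_{b+1}$. On $\Omega_0$ this gives
$$\mathbb E\big[\|\hat S-S\|_\Gamma^2\mathbf 1_\Omega\mid I_0\big]\le e^\delta\Big(J^\circ+\frac{144\,\sigma^2(b^*)^5}{\delta^3n}\Big). \tag{12}$$

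**Step 2: the competitor.** Let $r_k$ be as in Lemma 9, put $\bar r_0=0$, and let $\mathcal E=\Omega_0\cap\{\bar r_m\le M\}$. Define $k(j)=k$ if $\bar r_{k-1}<j\le\bar r_k$ with $k\le m$, and $k(j)=m+1$ if $j>\bar r_m$. The map $k(\cdot)$ is constant on each block.

On $\mathcal E$, give each block its weight $W_{k(j)}$, and define $b^*$ by $g_{b^*}=\max(1,\bar r_m)$. Off $\mathcal E$, take $b^*=1$ and all weights zero, so that $J^\circ=s^2$.

We claim that
$$\mathbb P(\bar r_m>M)\le25N_m^2/M^2. \tag{13}$$
If $m^+\le M/4$, then $\bar r_m>M$ implies $r_m-m^+>M/4$, and (13) follows from (8) and Markov's inequality. Otherwise $N_m\ge M/5$ by (5), and (13) is trivial.

By (5) and (8), $\mathbb Er_m\le3N_m$. The function $x\mapsto\log^5(e^4+x)$ is concave on $[0,\infty)$, so (11) gives
$$\mathbb E(b^*)^5\le C\delta^{-5}\log^5(eN_m). \tag{14}$$

**Step 3: its empirical risk.** Put $\hat\theta_j=\hat\lambda_j^{1/2}S\hat\varphi_j$, and $y_j=\hat\lambda_j^{-1/2}\hat C\hat\varphi_j$ when $\hat\lambda_j>0$. Given the design, $y_j$ has mean $\hat\theta_j$ and covariance at most $\Sigma/n_0$, by (N).

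Let $J_0^\circ$ be $J^\circ$ with $\|\cdot\|_\Gamma$ replaced by $\|\cdot\|_0$. On $\mathcal E$,
$$J_0^\circ=\sum_{j\le\bar r_m}\Big(\|W_{k(j)}y_j-\hat\theta_j\|^2+\delta\|A_{k(j)}\|_{\rm HS}^2\|y_j\|^2\Big)+\sum_{j>\bar r_m}\|\hat\theta_j\|^2 .$$
Put $E_k=Q_{k+1}-Q_k\succeq0$, with $Q_0=0$. By (2), the conditional mean of $J_0^\circ$ given the design is at most
$$\sum_j\Big(\langle Q_{k(j)}\hat\theta_j,\hat\theta_j\rangle+\frac{v_{k(j)}}{n_0}\Big)=\sum_{k=0}^m\|E_k^{1/2}S\hat P_{>\bar r_k}\|_0^2+\frac1{n_0}\sum_{k=1}^m(v_k-v_{k+1})\bar r_k .$$

The term $k=0$ has mean $\|E_0^{1/2}S\|_\Gamma^2$. In the other terms of the first sum, use $\bar r_k\ge r_k$ and apply (9) to $E_k^{1/2}S$. In the second sum, use $\bar r_k\le(1+\delta)r_k$, (8), and $M\le N_M\le n_0$. We obtain
$$\begin{aligned}\mathbb E[J_0^\circ\mathbf 1_{\mathcal E}]\le{}&(1+\delta)\Big\{\sum_j\langle Q_j\theta_j,\theta_j\rangle+\frac1{n_0}\sum_{k\le m}(v_k-v_{k+1})k^++v_1\frac{N_m^2}{M^2}\Big\}\\&+\frac{14\kappa}{\delta^3n_0}\sum_{j\le m}N_j\langle Q_{m+1}\theta_j,\theta_j\rangle .\end{aligned} \tag{15}$$

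**Step 4: conclusion.** On $\mathcal E$, Lemma 8 gives $J^\circ\le(1+C\delta)J_0^\circ+\varrho$. By (5) and $Q_{m+1}\succeq I$,
$$\beta_M\le\sum_j\langle Q_j\theta_j,\theta_j\rangle+s^2N_m^2/M^2 .$$
Combining these facts with (12)–(15) and $n_0\ge(1-\delta)n$ proves (3).

Projection on a ball is a contraction, so
$$\|\hat f(x)-Sx\|\le\|\hat Sx-Sx\|+(\|Sx\|-n^2)_+ .$$
On $\Omega$, the integrated loss of $\hat f$ is therefore at most $(1+\delta)\|\hat S-S\|_\Gamma^2+2\kappa s^4/(\delta n^4)$. On $\Omega^c$ it is at most $2n^4+2s^2$. This proves the last assertion. ∎

**Proof of Corollary 2.** Since $\sum_{j>m}\|\theta_j\|^2\le\lambda_1\|S\|_{\rm HS}^2/m$, the minimum is attained at some $m=O(\sqrt n)$. Apply Theorem 1 with the scalar filter $w_j=\mathbf 1\{j\le m\}$ and $M=\lfloor n/\log^2n\rfloor$. By (4), this $M$ is allowed for large $n$, and $m^+\le m/(1-\delta)$. The three remainder terms are handled by
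$$\sum_jN_j\|\theta_j\|^2\le\operatorname{tr}\Gamma\,\|S\|_{\rm HS}^2,\qquad \delta^{-8}\log^5(eN_m)\le\delta m+C',\qquad N_m^2/M^2=o(m/n).\qquad∎$$

## 6. Proof of Theorem 3

We use Ky Fan's minimax theorem [18]. Let a function be defined on the product of a compact convex set and a convex set. If it is continuous and concave in the first variable and convex in the second, then the maximum over the first and the infimum over the second may be exchanged.

We may assume $F(u_0)>0$ for some $u_0$, since otherwise $\mathcal R_n=0$. Put $\rho=(1-\gamma)nR^2$ and
$$\Phi=\inf_{t>0}\Big\{\rho t+\sum_jF(t\eta_j)\Big\}\ge(1-\gamma)n\mathcal R_n .$$
Choose $m_0$ with $m_0F(u_0)\ge\Phi$, and $m\ge m_0$ with $\eta_m\ge\eta_{m_0}/u_0$. Restricting the sum to $j\le m$ does not change $\Phi$. Indeed, for $t\le u_0/\eta_{m_0}$ the restricted sum is at least $\Phi$, and for larger $t$ the omitted terms vanish.

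**Step 1: duality.** The set of tuples $(G_j)_{j\le m}$ of positive trace-class operators with $\sum_j\operatorname{tr}G_j\le\rho$ is convex and weak-* compact. For $V_j\in\mathcal V$, consider
$$\sum_{j\le m}\Big\{\eta_j^{-1}\operatorname{tr}(V_j\Psi^{-1/2}G_j\Psi^{-1/2}V_j^*)+\|(I-V_j)\Sigma^{1/2}\|_{\rm HS}^2\Big\}.$$
This is convex in $(V_j)$. It is affine and weak-* continuous in $(G_j)$, because each $V_j$ has finite rank. Its maximum over $(G_j)$ is
$$\rho\max_j\eta_j^{-1}\|V_j\Psi^{-1/2}\|_{\rm op}^2+\sum_j\|(I-V_j)\Sigma^{1/2}\|_{\rm HS}^2\ \ge\ \Phi .$$
Hence there is a tuple $(G_j)$ with $\sum_jb_j\ge\Phi$, where
$$b_j=\inf_{V\in\mathcal V}\big\{\|VB_j\|_{\rm HS}^2+\|(I-V)\Sigma^{1/2}\|_{\rm HS}^2\big\}\le\sigma^2,\qquad B_j=\eta_j^{-1/2}\Psi^{-1/2}G_j^{1/2}.$$

Discard the indices $j$ with $\operatorname{tr}G_j>\gamma^4nR^2/6$. There are at most $6/\gamma^4$ of them, so the remaining indices satisfy
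$$\sum_jb_j\ge\Phi-6\sigma^2/\gamma^4. \tag{16}$$

**Step 2: directions shared by signal and noise.** On $\mathbb K\oplus\mathbb K$ define
$$L_0(a,h)=\Sigma^{1/2}h,\qquad L_j(a,h)=\Sigma^{1/2}h-B_ja .$$
Then $b_j=\inf_V\|L_0-VL_j\|_{\rm HS}^2$. The operators $VL_j$ form the span of the $y\otimes L_j^*e_r$, which is dense among the Hilbert–Schmidt operators vanishing on $\ker L_j$. Thus $b_j$ is the squared Hilbert–Schmidt norm of $L_0$ restricted to $\ker L_j$.

We can therefore choose finitely many orthonormal vectors $(a_{jk},h_{jk})\in\ker L_j$ for which
$$w_{jk}=\Sigma^{1/2}h_{jk}=B_ja_{jk}$$
have $\sum_k\|w_{jk}\|^2$ as close to $b_j$ as we wish. Rotate the family so that the $a_{jk}$ are orthogonal for each fixed $j$. Then drop the vectors with $w_{jk}=0$, so that every remaining $a_{jk}$ is nonzero.

**Step 3: the prior.** Take independent $z_{jk}\sim N(0,\|a_{jk}\|^{-2})$. Put $\theta_j=n^{-1/2}\sum_kz_{jk}w_{jk}$ for the remaining indices and $\theta_j=0$ otherwise. This defines a random finite-rank operator $S$, and
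$$n\sum_j\eta_j\|\Psi^{1/2}\theta_j\|^2=\sum_j\Big\|G_j^{1/2}\sum_kz_{jk}a_{jk}\Big\|^2 .$$
Each inner sum is a standard Gaussian vector in a finite-dimensional subspace. So the right side has mean at most $(1-\gamma)nR^2$ and variance at most
$$2\sum_j(\operatorname{tr}G_j)^2\le\gamma^4(nR^2)^2/3 .$$
By Chebyshev's inequality, $\mathbb P(S\notin\mathcal W)\le\gamma^2/3$.

**Step 4: the posterior.** Let $\xi_{ij}=\lambda_j^{-1/2}\langle X_i,\varphi_j\rangle$. We may realise $Y_i=\Sigma^{1/2}Y_i'$, where
$$Y_i'=n^{-1/2}\sum_{j,k}\xi_{ij}z_{jk}h_{jk}+\zeta_i$$
and the $\zeta_i$ are independent Gaussian white noises on $\mathbb K$. Let the data include the $Y_i'$. The posterior of $z$ is then Gaussian, with precision matrix
$$\Lambda_{jk,j'k'}=\|a_{jk}\|^2\mathbf 1\{(j,k)=(j',k')\}+\langle h_{jk},h_{j'k'}\rangle\,\frac1n\sum_i\xi_{ij}\xi_{ij'} .$$
Orthonormality gives $\mathbb E\Lambda=I$. By operator convexity of the inverse, $\mathbb E\Lambda^{-1}\succeq I$. The total posterior variance $\nu$ of $S$ in $L^2(P_X;\mathbb K)$ therefore depends only on the design and satisfies
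$$\mathbb E\nu\ge n^{-1}\sum_{j,k}\|w_{jk}\|^2 .$$

Let $\mathcal L=\|\tilde f-S\|^2_{L^2(P_X;\mathbb K)}$, which we may assume finite, and let $q=\mathbb P(S\notin\mathcal W\mid\text{data})$. Every Gaussian vector $Z$, centred or not, satisfies $\mathbb E\|Z\|^4\le3(\mathbb E\|Z\|^2)^2$. By Cauchy–Schwarz,
$$\mathbb E[\mathcal L\mathbf 1_{S\in\mathcal W}\mid\text{data}]\ge(1-\sqrt{3q})_+\,\mathbb E[\mathcal L\mid\text{data}]\ge(1-\sqrt{3q})\,\nu .$$
Since $S$ is independent of the design, Jensen's inequality gives $\mathbb E[\sqrt{3q}\mid\text{design}]\le\gamma$. Hence
$$\sup_{S\in\mathcal W}\operatorname{MSPE}(\tilde f)\ge\mathbb E[\mathcal L\mathbf 1_{S\in\mathcal W}]\ge(1-\gamma)\,\mathbb E\nu .$$
Together with (16), this proves the theorem. ∎

## 7. Proof of Theorem 4

Let $(h_k)$ be orthonormal in $\mathcal D$, and put $f_k=\Sigma^{1/2}h_k$. Any $V$ admissible for $F(u)$ satisfies $\|Vf_k\|\le\sqrt u\,\|\Psi^{1/2}f_k\|$. Therefore
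$$F(u)\ge\sum_k\big(\|f_k\|-\sqrt u\,\|\Psi^{1/2}f_k\|\big)_+^2. \tag{17}$$
In case (a) it follows that $F(u_0)>0$ for some $u_0$. In case (b) it follows that $F(0+)=\sigma^2$.

We show below that $n\mathcal R_n\to\infty$ in both cases. Theorem 3, applied with a Gaussian design, then gives the lower bound $(1-o(1))\mathcal R_n$. For the upper bounds, note that $s^2\le R^2/\eta_1$ on $\mathcal W$.

### Case (a)

Since $F(u_0)\mathbf 1\{u\le u_0\}\le F(u)\le\sigma^2\mathbf 1\{u<1\}$, we have $\sum_jF(t\eta_j)\asymp t^{-1/\alpha}$ as $t\to0$. So $\mathcal R_n\asymp n^{-\alpha/(\alpha+1)}$, and some $t\asymp\mathcal R_n$ attains the infimum to within $1/n$.

*The filter.* Fix $\gamma\in(0,1)$. Put $u_l=(1+\gamma)^{-l}$, and choose $L$ with $u_L\le\gamma^\alpha$. For $0\le l<L$, choose $V_l$ admissible for $F(u_l)$ with
$$\|(I-V_l)\Sigma^{1/2}\|_{\rm HS}^2\le F(u_l)+\gamma .$$
Take $d$ with $V_l=V_l\Pi_d$ for all $l$, and put $\Psi_d=\Psi\Pi_d+I-\Pi_d$. Then $\Psi_d$ is bounded, $I\preceq\Psi_d\preceq\Psi$, and $V_l^*V_l\preceq u_l\Psi_d$. None of these choices depends on $n$.

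Define the nonincreasing function
$$v(u)=\begin{cases}\sigma^2+\gamma(1+\sigma^2),&u\le u_L,\\ F(u)+\gamma(1+\sigma^2),&u_L<u<1,\\ 0,&u\ge1.\end{cases}$$
Put $x_j=(1+\gamma)t\eta_j$ and $m=\#\{j:x_j<1\}\asymp n\mathcal R_n$. Set
$$v_j=v(x_j),\qquad Q_j=(1+2\gamma)\min(x_j,1)\Psi_d .$$
For $j\le m$, take $w_j=1$. Take $A_j=0$ if $x_j\le u_L$, and $A_j=-V_l$ if $u_{l+1}<x_j\le u_l$ with $l<L$. Condition (2) holds once $\delta\max_l\|V_l\|_{\rm HS}^2\le\gamma u_L$, hence for all large $n$.

*The main term.* On $\mathcal W$,
$$\sum_j\langle Q_j\theta_j,\theta_j\rangle\le(1+2\gamma)(1+\gamma)\,tR^2 .$$
For $0<y<v_1$, let $k(y)$ be the last index $k$ with $v_k>y$. If $\eta_j\le(1+\gamma)\eta_{k(y)}$, then $v(t\eta_j)>y$. So (E) gives, for large $n$,
$$\sum_k(v_k-v_{k+1})k^+=\int_0^{v_1}k(y)^+\,dy\le(1+\gamma)\sum_jv(t\eta_j)+Kv_1 .$$
Moreover,
$$\sum_j\big(v(t\eta_j)-F(t\eta_j)\big)\le\gamma(1+\sigma^2)\,\#\{j:t\eta_j<1\}+\sigma^2\,\#\{j:t\eta_j\le u_L\}=O(\gamma\,n\mathcal R_n).$$
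The main term of (3) is thus at most $(1+O(\gamma)+o(1))\mathcal R_n$, where the constants in $O(\cdot)$ do not depend on $\gamma$.

*The remainder.* Take $M=\lfloor n^{1-\alpha/(4(\alpha+1))}\rfloor$. For large $n$ this is allowed by (E), and $m\le M$. With $\alpha'=\min(\alpha,1)/2$,
$$\sum_{j\le m}N_j\langle Q_{m+1}\theta_j,\theta_j\rangle\le3R^2\max_{j\le m}\frac{N_j}{\eta_j}=O(m^{1-\alpha'}),\qquad \frac{N_m^2}{M^2}\le n^{-\frac{3\alpha}{2(\alpha+1)}+o(1)} .$$
All remainder terms are therefore $o(\mathcal R_n)$, uniformly on $\mathcal P$. Let $n\to\infty$ and then $\gamma\to0$.

### Case (b)

Let $m=\lceil(\log n)^{1/\alpha}\rceil$. Taking $t=1/n$ gives $\mathcal R_n\le(1+o(1))\sigma^2m/n$.

Conversely, if $t>m^2/n$, then $tR^2$ is of larger order than $m/n$. If $t\le m^2/n$, then $t\eta_j\to0$ uniformly over $j\le(1-\gamma)m$, for each fixed $\gamma>0$. Since $F(0+)=\sigma^2$, we conclude that $\mathcal R_n\sim\sigma^2m/n$.

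Apply Theorem 1 with the scalar filter $w_j=\mathbf 1\{j\le m\}$ and $M=\lfloor n^{3/4}\rfloor$. The bias is at most $R^2/\eta_m=O(1/n)$. Condition (E) gives $m^+=(1+o(1))m$. Since $\sup_jN_j/\eta_j<\infty$, the remainder is $O((\log\log n)^{13}/n)=o(m/n)$. ∎

## 8. Remaining proofs

**Proof of Corollary 5.** Use (17) with $h_r=e_r$ for the lower bound. For the upper bound, use $V=\sum_{r\le d}\min(1,\sqrt{u\psi_r})\,e_r\otimes e_r$ with $d\to\infty$. This gives
$$F(u)=\sum_r\sigma_r^2\big(1-\sqrt{u\psi_r}\big)_+^2,\qquad \mathcal I:=\int_0^\infty F(x^\alpha)\,dx=\frac{\alpha^2\sigma_*^2}{(\alpha+1)(\alpha+2)} .$$
By monotonicity, $\sum_jF(tj^\alpha)$ differs from $\mathcal I\,t^{-1/\alpha}$ by at most $\sigma^2$. The minimum of $tR^2+\mathcal I\,t^{-1/\alpha}/n$ is
$$(\alpha+1)R^{2/(\alpha+1)}\big(\mathcal I/(\alpha n)\big)^{\alpha/(\alpha+1)},$$
which is the stated expression.

With independent noise, the risk of $C_ng(\Gamma_n)$ equals
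$$\mathbb E\|S\Gamma_ng(\Gamma_n)-S\|_\Gamma^2+\frac{\sigma^2}{n^2}\sum_i\mathbb E\|\Gamma^{1/2}g(\Gamma_n)X_i\|^2 .$$
It depends on $\Sigma$ only through $\sigma^2$. So we may replace $\Sigma$ by $\sigma^2e_1\otimes e_1$, for which $\sigma_*=\sigma$, and apply Theorem 3. ∎

**Proof of Proposition 6.** Repeat Section 5 for large $n$, using Lemma 10 with the given $\tau\le\delta$. The chain now propagates $\|T_b-S\|_\Gamma^2+\tau^2\|T_b\|_{\rm HS}^2$. The competitor has two extra costs.

- The new penalty costs $\tau^2\|T^\circ\|_{\rm HS}^2\le\tau\|T^\circ\|_0^2\le2\tau\|T^\circ-S\|_0^2+2\tau\|S\|_0^2$.
- The omitted indices $j\le M$ cost $\sum\|\hat\theta_j\|^2\le\tau\|S\|_{\rm HS}^2$. By (7), there are none on $\Omega_0$ if $\lambda_M>2\tau$.

To handle $\Omega^c$, compare with $T=0$ in the last step. This gives $\tau^2\|\tilde S\|_{\rm HS}^2\le n_1^{-1}\sum_{i\in I_1}\|Y_i\|^2$. The event $\Omega$ does not depend on the noise in $I_1$, so for $i\in I_1$,
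$$\mathbb E\big[\|Y_i\|^2\mathbf 1_{\Omega^c}\big]\le(\sigma^2+\kappa s^2)\,\mathbb P(\Omega^c)^{1/2}.$$
Hence $\operatorname{MSPE}(\tilde S)$ is at most the right side of (3) plus
$$C\tau\big(s^2+\|S\|_{\rm HS}^2\mathbf 1\{\lambda_M\le2\tau\}\big)+C(1+\lambda_1\tau^{-2})(\sigma^2+\kappa s^2)\,\mathbb P(\Omega^c)^{1/2}.$$

For large $n$, $\mathbb P(\Omega^c)\le\exp(-n/\log^7n)$. If $\log(1/\lambda_j)=O(j)$, the values of $M$ used in Section 7 satisfy $\lambda_M>2\tau$. In each stated case the extra term is therefore $o(1/n)$. ∎
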